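\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MSTop}{\mathrm{MSTop}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inc}{\mathit{inc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

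\title{An explicit homotopy for the family signature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' Family Signature Theorem in symmetric $L$-theory, for topological block bundles with fibres of any dimension and over any base. Instead of doing algebraic surgery we write the required homotopy down. It consists of the cochains of the blocks, truncated at the middle dimension, and all of its higher coherence data is zero.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A family $\pi \colon E \to B$ of closed oriented $d$-manifolds has two natural invariants in the symmetric $L$-cohomology of $B$. One comes from the Pontrjagin--Thom construction and the Ranicki orientation, and refines the fibre integral of the Hirzebruch $L$-class. The other comes from the action of the monodromy on the intersection or linking form of the fibre. The family signature theorem says that they agree. Rational statements of this kind go back to Atiyah \cite{Atiyah} and Meyer \cite{Meyer}, and L\"uck and Ranicki \cite[p.~184]{LR} outlined the $L$-theoretic statement for PL fibre bundles. Randal-Williams \cite[Theorem 4.1]{RW} proved it for all topological block bundles, and our purpose is to give a simpler proof of his theorem.

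Both proofs begin by unwinding the definitions. The first invariant is represented by the cochain complexes $C$ of the blocks, with their cup-$i$ products, and the second by a local system of forms $M$. To compare these, \cite{RW} introduces a Poincar\'e $\infty$-category of local systems of complexes, gives it one of two $t$-structures according to the parity of $d$, applies the surgery theorem \cite[Proposition 1.3.1]{CDH3}, identifies the outcome by inspecting the surgery procedure, and converts the resulting cobordism into a homotopy.

We replace these steps by one formula, \eqref{eq:Homotopy}. There is a subcomplex $P \subset C$ which maps onto $M$. We triangulate $B \times [0,1]$, and place $C$ on the bottom, $M$ on the top, and $P$ on every simplex in between. The point is that the complex of symmetric forms on $P$ has no non-zero cycles above degree $d$. Because of this we can give the simplices in between the \emph{zero} form, with one exception: when $d$ is odd the edges carry the rational pairing whose fractional part is the linking form. Nondegeneracy is then an application of the Universal Coefficient Theorem. We use nothing about $L$-theory beyond its definition, and the whole argument takes place with ordinary chain complexes.

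Cutting down to the middle dimension is an old idea. Meyer \cite{Meyer} does it on the Serre spectral sequence, and Ranicki \cite{RanickiATS} by algebraic surgery. That a self-dual complex is cobordant to its middle cohomology by way of a truncation appears in work of Cappell and Shaneson \cite{CS} and of Youssin \cite{Youssin}, and our $P$ is cut off at the same place as the $t$-structures of \cite[Section 4.8]{RW}. What we add is that, in a suitable chain model, the truncation already is the homotopy, over the whole base at once and with nothing to choose.

Section \ref{sec:Ranicki} states the result (Theorem \ref{thm:FST}) and recalls the definitions of the maps in it. Section \ref{sec:Meyer} is the proof.

\section{Quinn and Ranicki}\label{sec:Ranicki}

We describe the terms of the theorem in the language of ads, following Quinn \cite{Quinn}, Ranicki \cite{RanickiBook}, and Laures and McClure \cite{LM}. We let forms take values in an injective resolution of $\bZ$, so that our complexes need not be projective.

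\subsection{The statement}

Let $K$ be a semi-simplicial set, not necessarily finite, and let $\pi \colon E \to |K|$ be an oriented topological block bundle \cite[Section 2.3]{HLLRW} whose fibre is a closed $d$-manifold $F$. All (co)homology has integer coefficients. Put
\begin{equation}\label{eq:Forms}
(M_F, b_F) := \begin{cases}
\big(H^n(F)/\tors,\ \ (x,y) \mapsto \langle x \smile y, [F] \rangle \in \bZ\big) & d = 2n\\[2pt]
\big(\tors H^{n+1}(F),\ \ (x,y) \mapsto \tfrac{1}{k}\langle z \smile y, [F]\rangle \in \bQ/\bZ\big) & d=2n+1,
\end{cases}
\end{equation}
where $x$ and $y$ are cocycles, and in the second case $z$ is a cochain with $\delta z = kx$ and $k \neq 0$. These are the intersection form and the linking form. With $m := \lceil d/2 \rceil$ they are $(-1)^m$-symmetric, and they are nonsingular by Poincar\'e duality. The monodromy of $\pi$ is a map $\phi \colon |K| \to B\Aut(M_F, b_F)$.

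\begin{theorem}[Randal-Williams]\label{thm:FST}
For every such block bundle the following square is homotopy commutative.
\begin{equation*}
\begin{tikzcd}
{|K|} \arrow[r, "\alpha"] \arrow[d, "\phi"] & \Omega^{\infty+d}\MSTop \arrow[d, "\Omega^{\infty+d}\sigma"]\\
{B\Aut(M_F, b_F)} \arrow[r, "\inc"] & \Omega^{\infty+d}\LL^s(\bZ)
\end{tikzcd}
\end{equation*}
\end{theorem}

Here $\alpha$ is the Pontrjagin--Thom map of $\pi$, $\sigma$ is the Ranicki orientation, and $\inc$ regards a form as a Poincar\'e complex concentrated in one degree. In the rest of this section we define these maps, and so express each way around the square as the class of an ad.

\subsection{Symmetric Poincar\'e ads}

Let $I$ be the cochain complex $\bQ \to \bQ/\bZ$, in degrees $0$ and $1$. For a cochain complex $X$ of abelian groups let $DX := \Hom(X, I)$, graded homologically, so that
\[
(DX)_k = \Hom(X^k, \bQ) \oplus \Hom(X^{k+1}, \bQ/\bZ), \qquad \partial g = \delta_I \circ g - (-1)^k g \circ \delta.
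\]
As $I$ is an injective resolution of $\bZ$, the functor $D$ preserves quasi-isomorphisms and there is a natural exact sequence
\begin{equation}\label{eq:UCT}
0 \lra \Ext(H^{k+1}X, \bZ) \lra H_k(DX) \lra \Hom(H^k X, \bZ) \lra 0.
\end{equation}
Let $W$ be the standard free $\bZ[C_2]$-resolution of $\bZ$, in cohomological degrees $\leq 0$, and put
\[
SX := W \otimes_{\bZ[C_2]} (X \otimes X), \qquad QX := D(SX).
\]
Thus $QX$ is the chain complex of symmetric forms on $X$. As $W^0 = \bZ[C_2]$ we have $X \otimes X \subset SX$, and restriction gives a natural chain map $QX \to \Hom(X, DX)$.

Let $\rho$ be a simplex and $G$ a covariant functor from its non-empty faces to chain complexes. (The faces of a simplex of $K$ are always indexed by those of the standard simplex, even if some are identified in $K$.) Write $N_*$ for simplicial chains, and $\Gamma(\rho; G)$ for the complex of natural transformations from $\tau \mapsto N_*(\tau)$ to $G$. A $k$-chain in it is a family of elements $g_\tau \in G(\tau)_{k+|\tau|}$, one for each $\tau \leq \rho$, and
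\[
(\partial g)_\tau = \partial g_\tau - (-1)^k \sum\nolimits_i (-1)^i g_{d_i\tau}.
\]
Here and below, elements are silently pushed forward along the evident maps. Call a functor \emph{locally constant} if it sends every face inclusion to a quasi-isomorphism.

\begin{lemma}\label{lem:Constant}
If $G$ is locally constant then the projection $\Gamma(\rho; G) \to G(v)$ is a quasi-isomorphism for each vertex $v$ of $\rho$, and the resulting isomorphism $H_*\Gamma(\rho; G) \cong H_*G(\rho)$ is independent of $v$.
\end{lemma}
\begin{proof}
Filtering by the dimension of faces shows that $\Gamma(\rho; -)$ preserves objectwise quasi-isomorphisms, so we may replace $G$ by the constant functor at $G(\rho)$. Then $\Gamma(\rho; G) = \Hom(N_*(\rho), G(\rho))$, and the vertices give homotopic chain equivalences $\bZ \to N_*(\rho)$.
\end{proof}

\begin{definition}
A $d$-dimensional \emph{ad} $(X, \varphi)$ over $K$ consists of a contravariant functor $X$ from the simplices of $K$ to cochain complexes with finitely generated total cohomology, and elements $\varphi_\tau \in QX(\tau)_{d+|\tau|}$ satisfying
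\begin{equation}\label{eq:Ad}
\partial \varphi_\tau = (-1)^d \sum\nolimits_i (-1)^i \varphi_{d_i \tau}.
\end{equation}
For each simplex $\rho$ these form a $d$-cycle of $\Gamma(\rho; QX)$. The maps $QX(\tau) \to \Hom(X(\rho), DX(\tau))$ turn this cycle into a chain map $X(\rho) \to \Gamma(\rho; DX)$ of degree $d$, which induces
\[
\varphi^\sharp_\rho \colon H^{d-k}X(\rho) \lra H_{k}\Gamma(\rho; DX).
\]
The ad is \emph{Poincar\'e} if $\varphi^\sharp_\rho$ is an isomorphism for all $\rho$ and $k$.
\end{definition}

The maps $\varphi^\sharp_\rho$ commute with restriction to faces. By Lemma \ref{lem:Constant}, a locally constant ad is therefore Poincar\'e as soon as $\varphi^\sharp_v$ is an isomorphism for each vertex $v$.

The space $\Omega^{\infty+d}\LL^s(\bZ)$ is built to receive such objects. In the model used in \cite{RW}, from \cite[Section 6.3]{CDH1} and \cite[Section 4.4]{CDH2}, it is the realisation of a simplicial space whose $p$-simplices are pairs of a contravariant diagram $X$ of perfect complexes on the faces of $\Delta^p$ and a $d$-cycle in
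\[
\holim_{\tau} \RHom(X(\tau) \otimes^{\mathbb{L}} X(\tau), \bZ)^{hC_2}
\]
whose adjoint identifies each $X(\rho)$ with the shift of $\holim_{\tau \leq \rho} \RHom(X(\tau), \bZ)$. Now $D$ computes the derived dual, $W$ computes homotopy fixed points, and $\Gamma$ computes the homotopy limit, because $\tau \mapsto N_*(\tau)$ is a projective resolution of the constant functor $\bZ$. So a Poincar\'e ad over $\Delta^p$ gives such a pair, by precomposing its forms with $X \otimes^{\mathbb{L}} X \to X \otimes X$. A Poincar\'e ad over $K$ thus has a \emph{class}
\[
[X, \varphi] \colon |K| \lra \Omega^{\infty+d}\LL^s(\bZ),
\]
which is natural for semi-simplicial maps. This is all that the proof needs to know about the target.

\subsection{The maps $\sigma$ and $\alpha$}\label{sec:Sigma}

For a space $Y$, evaluation gives a chain map\footnote{We multiply evaluation by signs depending only on the degree so as to make it a chain map, leaving it unchanged in degree $d$. The sign $(-1)^d$ in \eqref{eq:Ad} and \eqref{eq:Chains} corresponds to orienting blocks with the fibre first, and rescaling by $(-1)^{d|\tau|}$ removes it. The opposite sign convention for the linking form goes with the opposite sign for $\delta_I$.} $C_*(Y) \to DC^*(Y)$, which is a quasi-isomorphism if $H_*(Y)$ is finitely generated. Steenrod's cup-$i$ products \cite{Steenrod} form a natural chain map $\mu \colon SC^*(Y) \to C^*(Y)$ extending the cup product.

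Suppose we are given a functor $\tau \mapsto E_\tau$ from the simplices of $K$ to spaces with finitely generated total homology, and chains $[E_\tau] \in C_{d+|\tau|}(E_\tau)$ with
\begin{equation}\label{eq:Chains}
\partial [E_\tau] = (-1)^d \sum\nolimits_i (-1)^i [E_{d_i\tau}].
\end{equation}
Their \emph{cochain ad} $(C, \psi)$ is given by
\[
C(\tau) := C^*(E_\tau), \qquad \psi_\tau := \langle \mu(-), [E_\tau] \rangle.
\]
Each $\psi_\tau$ takes values in $\bZ \subset I^0$, and its $\bQ/\bZ$-component is zero.

Let $\Man(d)$ be the following semi-simplicial set. A $p$-simplex is a compact oriented locally flat $(d+p)$-manifold in $\Delta^p \times \bR^N$, whose boundary is the part lying over $\partial \Delta^p$, together with a tubular neighbourhood and a classifying map for it. All of this is required to be a product near each face, and we take the colimit over $N$. Collapsing the complement of the tubular neighbourhood gives a map
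\[
c \colon |\Man(d)| \lra \Omega^{\infty+d}\MSTop.
\]
The topological Pontrjagin--Thom theorem says that $c$ is a homotopy equivalence. It follows from transversality and the stable existence and uniqueness of normal bundles; see \cite{KS}, \cite[Section 9.6]{FQ}, and the appendix of \cite{LM}.

Write $E_\tau$ for the manifold underlying a simplex $\tau$ of $\Man(d)$. A fundamental cycle of the boundary of a compact oriented manifold bounds a fundamental chain, so by induction on $|\tau|$ we may choose fundamental chains satisfying \eqref{eq:Chains}. The resulting cochain ad is Poincar\'e. Indeed, evaluation and Mayer--Vietoris for the collared faces identify $H_k\Gamma(\rho; DC)$ with $H_{k+|\rho|}(E_\rho, \partial E_\rho)$, and under this $\psi^\sharp_\rho$ is, up to sign, Lefschetz duality. By definition, $\Omega^{\infty+d}\sigma$ is the class of this ad composed with a homotopy inverse of $c$. (These maps deloop to a map of spectra \cite{LM}, \cite[Section 4.6]{RW}, but only the map of spaces occurs in the theorem.)

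The blocks $E_\tau$ of a block bundle can be embedded and given tubular neighbourhoods, compatibly with faces \cite[Sections 2.3 and 2.4]{HLLRW}. Such a choice is a semi-simplicial map $f \colon K \to \Man(d)$, and $\alpha$ is the associated collapse map $c \circ |f|$. Hence
\begin{equation}\label{eq:Top}
\Omega^{\infty+d}\sigma \circ \alpha \simeq [C, \psi],
\end{equation}
where $(C,\psi)$ is now the cochain ad of the blocks of $\pi$.

\subsection{The map $\inc$}\label{sec:Inc}

Regard $M_F$ as a complex concentrated in degree $m$. Then $(SM_F)^{2m} = M_F \otimes M_F$ and $b_F$ takes values in $I^{2m-d}$, so $b_F$ is an element of $(QM_F)_d$. It is a cycle because it is $(-1)^m$-symmetric, and integral when $d$ is even. Its adjoint $M_F \to DM_F$ is a quasi-isomorphism because it is nonsingular.

A local system $M$ of such forms over $K$ therefore gives a Poincar\'e ad $(M, b)$, in which $b_v$ is the given form at a vertex $v$ and $b_\tau := 0$ for $|\tau| > 0$. Equation \eqref{eq:Ad} says exactly that transport along edges is an isometry. The map $\inc$ is the class of the tautological local system over the nerve of $\Aut(M_F, b_F)$.\footnote{In \cite[Section 4.7]{RW} it is described as the inclusion of the component $B\Aut(M_F,b_F)$ of the space of $0$-simplices. This is the same map: the locally constant diagrams form a constant simplicial subspace, whose value is the space of $0$-simplices, and our ad maps the nerve to that component by the identity on fundamental groups.} Hence
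\begin{equation}\label{eq:Bottom}
\inc \circ \phi \simeq [M, b],
\end{equation}
where $M$ is the pullback of the tautological system along $\phi$. We identify it with
\begin{equation}\label{eq:M}
M(\tau) = \begin{cases} H^n(E_\tau)/\tors & d = 2n\\ \tors H^{n+1}(E_\tau) & d=2n+1. \end{cases}
\end{equation}

\section{Meyer}\label{sec:Meyer}

It remains to compare $[C,\psi]$ with $[M,b]$. Like Meyer's calculation of the signature of a fibration, the comparison uses only the homological properties of the fibres, so we state it in that generality.

\begin{theorem}\label{thm:Homotopy}
Let $E_\tau$ and $[E_\tau]$ be spaces and chains over $K$ as in \eqref{eq:Chains}. Suppose that every face map $E_{\tau'} \to E_\tau$ is a homology isomorphism, and that $- \frown [E_v] \colon H^{d-*}(E_v) \to H_{*}(E_v)$ is an isomorphism for every vertex $v$. Define $M$ by \eqref{eq:M}, and $b_v$ by applying \eqref{eq:Forms} to $E_v$. Then
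\[
[C, \psi] \simeq [M, b] \colon |K| \lra \Omega^{\infty+d}\LL^s(\bZ).
\]
\end{theorem}

Both sides are defined. The ad $(C,\psi)$ is Poincar\'e because it is locally constant and Poincar\'e at the vertices. If $e$ is an edge from $v$ to $w$ then $[E_v]$ and $[E_w]$ are homologous in $E_e$, so $b_v$ and $b_w$ agree on $M(e)$, and $(M,b)$ is a local system of forms.

We will prove Theorem \ref{thm:Homotopy} by constructing a Poincar\'e ad over the cylinder on $K$ which restricts to these two ads at its ends.

\subsection{Forms on the truncation}

Define a subfunctor $P \subset C$ by $P^k = C^k$ for $k < m$, $P^k = 0$ for $k > m$, and
\[
P^m := \begin{cases}
\{\text{cocycles in } C^n\} & d = 2n\\
\{\text{cocycles in } C^{n+1} \text{ whose class is torsion}\} & d = 2n+1.
\end{cases}
\]
The map $H^*P \to H^*C$ is injective. Its image consists of everything in degrees $\leq n$, together with the torsion in degree $n+1$ if $d$ is odd. In particular $P$ is locally constant. Taking the class of a cocycle of degree $m$ gives a natural chain map $P \to M$, so forms on $C$ and forms on $M$ can both be pulled back to $P$.

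\begin{lemma}\label{lem:Key}\leavevmode
\begin{enumerate}[(i)]
\item For each $\tau$, the complex $QP(\tau)$ has no non-zero cycles of degree $> d$.
\item For each vertex $v$ there is an $h_v \in QP(v)_{d+1}$ with $\partial h_v = b_v - \psi_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $SP$ vanishes in degrees above $2m$, and $(SP)^{2m} = P^m \otimes P^m$.

If $d=2n$ then $(QP)_k = 0$ for $k > d$, which proves (i). Also $(QP)_d = \Hom(P^n \otimes P^n, \bQ)$, and in this group both $b_v$ and $\psi_v$ are $x \otimes y \mapsto \langle x \smile y, [E_v] \rangle$. So we take $h_v = 0$.

If $d = 2n+1$ then $(QP)_k = 0$ for $k > d+1$, and $(QP)_{d+1} = \Hom((SP)^{d+1}, \bQ)$. On this group $\partial h = \bar{h} - h\delta$, where $\bar{h}$ is the reduction of $h$ modulo $\bZ$. The rational cohomology of $P$ lies in degrees $\leq n$, so that of $SP$, which is $(H^*(P \otimes \bQ)^{\otimes 2})_{C_2}$, lies in degrees $\leq d-1$. The sequence
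\[
(SP)^{d-1} \overset{\delta}\lra (SP)^d \overset{\delta}\lra (SP)^{d+1} \lra 0
\]
is therefore rationally exact. Thus $h \mapsto h\delta$ is a bijection from $(QP)_{d+1}$ to the set of homomorphisms $(SP)^d \to \bQ$ which vanish on coboundaries. Its injectivity proves (i). Its surjectivity gives an $h_v$ with $h_v \delta = \psi_v$. For $x, y \in P^{n+1}$, choose $z \in P^n$ and $k \neq 0$ with $\delta z = kx$. Then $\delta(z \otimes y) = k x \otimes y$, so
\[
h_v(x \otimes y) = \tfrac{1}{k}\psi_v(z \otimes y) = \tfrac{1}{k}\langle z \smile y, [E_v] \rangle.
\]
By \eqref{eq:Forms} this says that $\bar{h}_v = b_v$, and so $\partial h_v = b_v - \psi_v$.
\end{proof}

\subsection{The homotopy}

Let $J$ be the semi-simplicial set obtained by giving each prism of $|K| \times [0,1]$ its standard triangulation. A simplex $\rho$ of $J$ consists of a $q$-simplex $\bar{\rho}$ of $K$ and a chain in the poset $[q] \times [1]$ which projects onto $[q]$. The assignment $\rho \mapsto \bar\rho$ is functorial for face inclusions. Call $\rho$ \emph{lower} if it lies in $K \times \{0\}$, \emph{upper} if it lies in $K \times \{1\}$, and \emph{mixed} otherwise. Define
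\begin{equation}\label{eq:Homotopy}
(X(\rho), \varphi_\rho) := \begin{cases}
(C(\bar\rho),\ \psi_{\bar\rho}) & \text{$\rho$ lower}\\
(M(\bar\rho),\ b_{\bar\rho}) & \text{$\rho$ upper}\\
(P(\bar\rho),\ (-1)^d h_v) & \text{$\rho$ a mixed edge, starting at $(v,0)$}\\
(P(\bar\rho),\ 0) & \text{$\rho$ mixed, $|\rho| \geq 2$}.
\end{cases}
\end{equation}
Faces of lower simplices are lower and faces of upper simplices are upper, so the natural maps $C \leftarrow P \to M$ make $X$ a contravariant functor on the simplices of $J$.

\begin{lemma}\label{lem:IsAd}
The pair $(X, \varphi)$ is an ad over $J$.
\end{lemma}
\begin{proof}
We must check \eqref{eq:Ad} on the mixed simplices, and do so by induction on dimension. For an edge $\rho$ from $(v,0)$ to $(w,1)$ it reads $\partial h_v = b_w - \psi_v$ in $QP(\bar\rho)$. This follows from Lemma \ref{lem:Key} (ii), as $b_v$ and $b_w$ agree on $M(\bar\rho)$. If $|\rho| \geq 2$ then, by the equations for its faces, $\sum_i (-1)^i \varphi_{d_i\rho}$ is a cycle of $QP(\bar\rho)$. Its degree is $d + |\rho| - 1 > d$, so it is zero by Lemma \ref{lem:Key} (i), as required.
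\end{proof}

\subsection{Nondegeneracy}

\begin{lemma}\label{lem:IsPoincare}
The ad $(X,\varphi)$ is Poincar\'e.
\end{lemma}
\begin{proof}
Again only a mixed simplex $\rho$ needs attention. Let $\rho_0$ and $\rho_1$ be its largest lower and upper faces, and let $(v,0)$ be a vertex of $\rho_0$. Regard $C$, $P$ and $M$ as locally constant functors on the faces of $\rho$, via $\tau \mapsto \bar\tau$. An element of $\Gamma(\rho; DX)$ is the same as an element of $\Gamma(\rho; DP)$ together with lifts of its lower components to $DC$ and of its upper components to $DM$. So there is a short exact sequence
\begin{multline*}
0 \lra \Gamma(\rho; DX) \lra \Gamma(\rho_0; DC) \oplus \Gamma(\rho; DP) \oplus \Gamma(\rho_1; DM)\\
\lra \Gamma(\rho_0; DP) \oplus \Gamma(\rho_1; DP) \lra 0.
\end{multline*}
By Lemma \ref{lem:Constant} we may identify the homology of each of the five summands with that of the value of its functor at $v$. The last map then becomes $(x,y,z) \mapsto (i(x)-y,\ j(z)-y)$, where
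\[
H_*(DC) \overset{i}\lra H_*(DP) \overset{j}\longleftarrow H_*(DM)
\]
are the natural maps at $v$.

Write $H_k := H_k(E_v) = H_k(DC)$ and $H^k := H^k(E_v)$. The Ext term in \eqref{eq:UCT} is the torsion subgroup of the middle term, and depends only on the torsion of $H^{k+1}$. Applying \eqref{eq:UCT} to $C \leftarrow P \to M$ therefore gives the first two rows of the following table, and shows that $i$ is the evident surjection and $j$ the evident injection. The third row follows from these, and the fourth is the definition of $P$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{d=2n} & \multicolumn{3}{c}{d=2n+1}\\
 & k<n & k=n & k>n & k<n & k=n & k>n\\ \hline
H_k(DP) & H_k & H_n/\tors & 0 & H_k & H_n & 0\\
H_k(DM) & 0 & H_n/\tors & 0 & 0 & \tors H_n & 0\\
i^{-1}(\im j) & 0 & H_n & H_k & 0 & \tors H_n & H_k\\
H^{d-k}(P) & 0 & H^{n} & H^{d-k} & 0 & \tors H^{n+1} & H^{d-k}
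\end{array}
\]

As $i$ is surjective, so is $(x,y,z) \mapsto (i(x)-y,\ j(z)-y)$, and $H_*\Gamma(\rho; DX)$ is its kernel. As $j$ is injective, projection to the vertex $(v,0)$ maps this kernel isomorphically onto $i^{-1}(\im j) \subset H_*$. The composition
\[
H^{d-k}(P) \xrightarrow{\ \varphi^\sharp_\rho\ } H_k\Gamma(\rho; DX) \xrightarrow{\ \cong\ } i^{-1}(\im j) \subset H_k
\]
is the restriction to $H^{d-k}(P) \subset H^{d-k}$ of $\psi_v^\sharp$, which up to sign is the Poincar\'e duality isomorphism of $E_v$. This carries the fourth row of the table isomorphically onto the third. Thus $\varphi^\sharp_\rho$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorems \ref{thm:Homotopy} and \ref{thm:FST}}

By Lemmas \ref{lem:IsAd} and \ref{lem:IsPoincare}, formula \eqref{eq:Homotopy} defines a Poincar\'e ad over $J$. Its class
\[
[X, \varphi] \colon |K| \times [0,1] = |J| \lra \Omega^{\infty+d}\LL^s(\bZ)
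\]
is a homotopy from $[C,\psi]$ to $[M,b]$. This proves Theorem \ref{thm:Homotopy}.

For a block bundle, each $E_\tau$ is homeomorphic to $F \times \Delta^{|\tau|}$ by a map respecting faces. So the face inclusions are homotopy equivalences, and each $E_v$ is a closed oriented manifold. Theorem \ref{thm:Homotopy} applies, and with \eqref{eq:Top} and \eqref{eq:Bottom} it gives
\[
\Omega^{\infty+d}\sigma \circ \alpha \simeq [C,\psi] \simeq [M,b] \simeq \inc \circ \phi,
\]
which is Theorem \ref{thm:FST}. \qed

\begin{remark}
The element $h_v$ is unique, by Lemma \ref{lem:Key} (i). The homotopy \eqref{eq:Homotopy} thus involves no choices beyond the chains $[E_\tau]$, and is natural in $K$. Theorem \ref{thm:Homotopy} also covers the more general families allowed in \cite[Sections 4.8 and 4.9]{RW}, namely manifold or Poincar\'e mock bundles whose face inclusions are homology equivalences.
\end{remark}

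\begin{remark}
The forms of the family signature theorem in $KO[\tfrac12]$-theory and in rational cohomology are localisations of Theorem \ref{thm:FST}. To put them in their usual shape one must identify the localisations of $\sigma$ and $\inc$ with the classical characteristic classes. That is a separate matter, treated in \cite[Sections 5.1 and 5.3]{RW}, and we have not revisited it.
\end{remark}

\end{document}
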